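\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\fkm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sO}{\mathsf O}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\begin{document}

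\title[Counting integrally closed modules]{Counting integrally closed modules over two-dimensional regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, in every rank and colength, the integrally closed modules over $\mathbb F_q[[x,y]]$ with a prescribed ideal of maximal minors, by a formula read off from the Zariski factorisation of that ideal. We also count the ideals with a prescribed integral closure.
\end{abstract}

\maketitle

\section{Introduction}

Zariski showed in \cite{Zrs1938} that an integrally closed ideal of a two-dimensional regular local ring is a product of simple integrally closed ideals in exactly one way. Kodiyalam carried the theory over to torsion-free modules in \cite{Kdy1995}, and proved that the ideal $I(M)$ of maximal minors of an integrally closed module $M$ is again integrally closed. What then remains of the classification problem is to understand the modules that lie over a given ideal $I$. Hayasaka's examples \cite{Hys2020,Hys2022} show that a factorisation of $I$ need not give a decomposition of $M$. Hayasaka and Kodiyalam decided which ideals carry an indecomposable module of rank two \cite{HysKdy2022} or three \cite{HysKdy2023}. Bounds for the colength and multiplicity of $M$, with descriptions of the extreme cases, are in \cite{Hys2022,HysKdy2023,HysKdy2025}. These results leave open how many modules lie between the extremes.

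In this paper we answer that question for every integrally closed $\fkm$-primary ideal $I$ of $\mathbb F_q[[x,y]]$, in all ranks at once. We evaluate the sums
$$
\sum_{M}\frac{s^{\lambda(M^{**}/M)}}{|\Aut(M^{**}/M)|}\prod_{i=0}^{rk(M)-1}(1-aq^i)
\qquad\text{and}\qquad
\sum_{J}t^{\lambda(I/J)}\prod_{i=0}^{\mu(J)-2}(1-aq^i).
$$
The first runs over the isomorphism classes of integrally closed modules without free summands that have $I(M)=I$, and the second over the ideals with integral closure $I$. Each sum is obtained from a product of operators on symmetric functions which is built from the simple factors of $I$. So Zariski's factorisation does govern the modules over $I$ once they are taken together. As a consequence we can compute, over any algebraically closed field, which colengths occur in each rank and the dimension of the family of modules of each colength. We do not treat mixed characteristic, and the formula counts indecomposable modules alone only when $I$ is simple.

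The operators come from the theory of Macdonald polynomials \cite{BGHT1999,BGLX2016,GrsMll2019}. Nested products of them were attached to iterated torus knots by Cherednik and Danilenko \cite{ChrDnl2016}, and Cherednik and Philipp conjectured that these count modules over plane curve singularities \cite{ChrPhl2019}. That conjecture, and the work of Kivinen and Tsai on orbital integrals \cite{KvnTsa2022}, suggested the shape of our answer. Recent work in that direction includes \cite{Chr2026,Obl2026,Mtv2026}, and a counting formula for the basic operator $\nabla$ is due to Carlsson and Mellit \cite{CrlMll2020}. Our argument passes through a count of modules over plane curves, for which we claim no priority. We prove it in full, in the form that we need.

The proof has two steps. In Section \ref{redsec} we regard integrally closed modules as vector bundles on a blow-up. This reduces the problem first to monomial ideals and then to a count of lattices, which turns out to depend on very little data. In Section \ref{evalsec} we use that fact to replace the count by an average, and we evaluate the average as a trace. The formulae themselves are Theorems \ref{modules} and \ref{ideals} of Section \ref{countsec}. Their notation is set up in Section \ref{prelimsec}.

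\section{Preliminary results}\label{prelimsec}

Unless stated otherwise, $k$ is a field with $q$ elements, $R=k[[x,y]]$, $\fkm=(x,y)$ and $F=R^r$. We write $\lambda,\mu,rk$ and $e$ for length, number of generators, rank and (Buchsbaum-Rim) multiplicity, and we put $(a)_j=\prod_{i=0}^{j-1}(1-aq^i)$. The word ``random'' refers to the uniform or Haar probability measure, and $\mathbb E$ denotes the mean.

Let $I$ be an integrally closed ideal of finite colength. Let $o_\xi$ be the order of its transform $I^\xi$ at an infinitely near point $\xi$, and put
$$
\sigma(I)=\sum_\xi \deg(\xi)\,o_\xi,\qquad \delta(I)=\sum_\xi\deg(\xi)\binom{o_\xi}{2}.
$$
The Hoskin-Deligne formula (see \cite{Lpm1988}) gives
\begin{equation}\label{HD}
\lambda(R/I)=\delta(I)+\sigma(I),\qquad e(I)=2\delta(I)+\sigma(I).
\end{equation}
If $M\subseteq F$ is integrally closed of finite colength, then $I(M)$ is integrally closed \cite{Kdy1995}, and by Corollary 4.3 of \cite{KdyMhn2015},
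\begin{equation}\label{KM}
e(M)=\lambda(F/M)+\delta(I(M)).
\end{equation}
These two results are stated for infinite residue fields. They apply here because integral closure commutes with extension of $k$, as one sees from Lemma \ref{dict} below.

A \emph{model} is a composite $\pi:S\to \mathrm{Spec}\,R$ of finitely many blow-ups of closed points. We denote its relative canonical divisor by $K$. Each exceptional curve $E$ is a projective line over a finite extension of $k$ and corresponds to a simple ideal. If $I\cO_S$ is invertible, its degree on $E$ is the exponent of that simple ideal in $I$ \cite{Lpm1969}. A vector bundle on a projective line is \emph{nef} if it is a sum of line bundles of non-negative degree. A vector bundle on $S$ is nef if it is so on each exceptional curve. The next two lemmas are in the spirit of \cite{Lpm1969}.

\begin{lemma}\label{nef}
A vector bundle $\cE$ on $S$ is generated by global sections iff it is nef, and then $H^1(\cE)=0$. If $\cE$ is trivial on each exceptional curve, it is trivial.
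\end{lemma}

\begin{proof}
Recall that $H^1(\cO_S)=0$ and that $H^2$ vanishes on coherent sheaves. So a globally generated sheaf has no $H^1$, and a globally generated bundle is clearly nef.

For the converse, extend $k$ so that all exceptional curves are defined over it. For an exceptional divisor $Z>0$ we have $Z\cdot(Z+K)=-2\chi(\cO_Z)<0$. So some component $E$ of $Z$ has $(Z+K)\cdot E\leq-1$, that is, $(Z-E)\cdot E\leq 1$. Removing components one at a time, we filter any quotient $\cG$ of $\cE|_Z$ by quotients of sheaves $\cE|_E(j)$ with $j\geq-1$. The top factor is $\cG|_E$ for some component $E$ of $Z$. If $\cE$ is nef, none of the factors has $H^1$ and the top one is globally generated. Hence $H^0(\cG)\neq0$ whenever $\cG$ has the same support as $Z$.

Now let $\cG$ be the quotient of $\cE$ by the subsheaf generated by its global sections. It is supported on the closed fibre and $H^0(\cG)=0$. So its support is a union of exceptional curves, and therefore $\cG=0$.

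For the last assertion, choose $r$ sections that form a basis at a rational point. Their determinant is a section of $\det\cE\cong\cO_S$ that does not vanish at this point, so it is a unit of $R$.
\end{proof}

\begin{lemma}\label{dict}
If $N\subseteq F$ has finite colength and $I(N)\cO_S$ is invertible, then $N\cO_S$ is a vector bundle whose module of sections is $\overline N$. The integrally closed modules $M$ of this kind correspond bijectively to the nef bundles $\cE\subseteq\cO_S^r$ that equal $\cO_S^r$ off the closed fibre.
\end{lemma}

\begin{proof}
Locally on $S$, one maximal minor divides all the others. By Cramer's rule its columns form a basis of $N\cO_S$. Also $v\in F$ is a section of $N\cO_S$ iff every determinant with one column $v$ and the others in $N$ lies in $H^0(I(N)\cO_S)=\overline{I(N)}$. By the determinantal criterion \cite{Res1987}, this says that $v\in\overline N$. The bijection now follows from Lemma \ref{nef}.
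\end{proof}

Let $\Lambda=\bigoplus\Lambda_d$ be the ring of symmetric functions in an alphabet $X$, with the usual elements $h_d,e_d,p_d$ \cite{Mcd1995}. It depends on two parameters $\kappa,s$, and we put $\theta=(1-\kappa)(1-s)$. Square brackets denote plethystic substitution, in which $\kappa,s,q,a$ behave as variables. For example, $f[1-a]$ is obtained from $f$ by $p_j\mapsto1-a^j$. Write $\Exp[X]=\sum h_d$, and write $\CT$ for the constant term in the variables $Y$. Set
$$
D_b\,g=\CT\big(Y^{-b}\Exp[XY]\,g[X-\theta/Y]\big),\qquad\text{so that}\qquad [p_1,D_b]=\theta D_{b+1}.
$$
Let $\nabla$ be the Bergeron-Garsia operator with parameters $\kappa,s$, conjugated by the involution $h_d\leftrightarrow e_d$. We need the following facts from \cite{BGHT1999}. The operator $\nabla$ preserves degrees and is symmetric in $\kappa,s$. Its matrix on Schur functions has entries in $\mathbb Z[\kappa,s]$, its eigenvalues are monomials, and
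\begin{equation}\label{nabla}
\nabla1=1,\qquad \nabla p_1=D_1\nabla,\qquad \nabla D_1=\theta^{-1}[D_1,D_0]\nabla .
\end{equation}
Here $p_1$ acts by multiplication. The third relation follows from the second because $\nabla$ commutes with $D_0$.

\begin{definition}\label{ops}
For $f\in\Lambda_d$ and coprime $m,n\geq1$, we define an operator $f^{(m,n)}$ on $\Lambda$, of degree $md$, by the Euclidean algorithm. Put
$$
f^{(1,1)}=\nabla f\,\nabla^{-1},\qquad f^{(m,m+n)}=\nabla f^{(m,n)}\nabla^{-1}.
$$
For $g\in\Lambda_j$, let $f^{(m+n,n)}g$ be the component of degree $j+(m+n)d$ of
$$
(-1)^{nd}\Exp[-X/\theta]\cdot f^{(m,n)}\big(\Exp[X/\theta]\,g[X-1]\big).
$$
\end{definition}

Up to signs and conventions, these are the elliptic Hall algebra operators of \cite{BGLX2016}, in the form given in \cite{GrsMll2019}. For instance, $p_1^{(b,1)}=D_b$.

A model is \emph{monomial} if each centre is a double point of the total transform of $xy=0$. Its exceptional curves $E_1,\dots,E_c$ give monomial valuations with coprime values $m_i,n_i$ on $x,y$. We always number them so that $m_1/n_1<\dots<m_c/n_c$. The simple ideal of $E_i$ is $\overline{(x^{n_i},y^{m_i})}$. Any finite set of coprime pairs occurs on some monomial model.

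\begin{definition}\label{Phi}
Let $I$ be an integrally closed $\fkm$-primary ideal. Let $S_0$ be the largest monomial model whose centres are base points of $I$, and let $a_i\geq0$ be the exponent of $\overline{(x^{n_i},y^{m_i})}$ in $I$. Each base point $\xi$ that remains on $S_0$ lies on a single curve $E_i$. Choose coordinates at $\xi$ of which the first is an equation of $E_i$. Define, recursively,
$$
\Phi_I=g_c^{(m_c,n_c)}\cdots g_1^{(m_1,n_1)}\,1,\qquad g_i=h_{a_i}\Big[\frac{X}{1-\kappa}\Big]\prod_{\xi\in E_i}\psi_{\deg\xi}(\Phi_{I^\xi}),
$$
where $\psi_e$ sends $p_j,\kappa,s$ to $p_{ej},\kappa^e,s^e$. Define $\Psi_I$ by the same recursion with $h_{a_i}$ in place of $h_{a_i}[X/(1-\kappa)]$.
\end{definition}

The only denominators here are products of $\kappa$, $s$, $1-\kappa^j$ and $1-s^j$. From now on we put $\kappa=1/q$ and take coefficients in $\mathbb Q((s))$.

Let $T$ be a torsion sheaf on a smooth curve over $k$, or a $k[[y]]$-module of finite length. As in \cite{Ram2023}, let $\ch(T)\in\Lambda$ be the function whose coefficient of $X^\alpha$ counts the chains $0=T^0\subseteq T^1\subseteq\cdots$ of submodules that end in $T$ and have $\dim_kT^i/T^{i-1}=\alpha_i$. It is multiplicative for disjoint supports.

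Let $T_\nu$ be the $k[[y]]$-module of type $\nu$. Put $c_\nu(z)=q^{-n(\nu)}P_\nu(z_1,\dots,z_r;\kappa)$, where $P_\nu$ is the Hall-Littlewood polynomial, and put $Z=z_1+\dots+z_r$. We use the identities
\begin{gather}
c_\nu(z)=\sum_{N}\prod_{j=1}^r(q^{j-r}z_j)^{b_j(N)},\label{satake}\\
\sum_\nu\ch(T_\nu)\,c_\nu(z)=\Exp[XZ],\qquad |\Aut T_\nu|\,c_\nu(z)=\ch(T_\nu)[(q-1)Z].\label{cauchy}
\end{gather}
In \eqref{satake}, $N$ runs over the submodules of $k[[y]]^r$ with quotient $T_\nu$, and $b_j(N)$ is the colength induced in $k[[y]]^j/k[[y]]^{j-1}$. This is Macdonald's formula for the Satake transform \cite[V.3]{Mcd1995}. The first identity in \eqref{cauchy} holds because $T_\nu\mapsto c_\nu$ is a homomorphism from the Hall algebra and $\sum_{|\nu|=d}c_\nu=h_d$. The second then follows from the Hall-Littlewood Cauchy identity \cite[II.1, III.3, III.4]{Mcd1995}. In particular the $\ch(T_\nu)$ form a basis of $\Lambda$.

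For $f\in\Lambda$, and for $\nu$ with at most $r$ parts, put
$$
\widehat f=f[q^{-r}(q-1)Z],\qquad \langle T_\nu\rangle=c_\nu(z)/c_\nu(q^{r-1},\dots,q,1).
$$
By \eqref{satake} and \eqref{cauchy}, $\widehat{\ch(T_\nu)}$ is $\langle T_\nu\rangle$ times the probability that $r$ random elements generate $T_\nu$. It vanishes if $\nu$ has more than $r$ parts.

Let $\mathcal B$ be the space of finitely supported functions on isomorphism classes of rank $r$ bundles on $\mathbb P^1_k$. Let $\varepsilon\in\mathcal B$ be the indicator function of the trivial bundle. The next lemma is the standard action of Hecke operators on Eisenstein series (compare \cite{Kpr1997}).

\begin{lemma}\label{hecke}
The symmetric polynomials in $z_1,\dots,z_r$ act on $\mathcal B$ with the following properties.
\begin{enumerate}
\item Let $T$ be supported at one point, of degree $e$, and have at most $r$ generators. Form $\langle T\rangle$ with $q^e$ and $z_j^e$ in place of $q$ and $z_j$. Then $(\langle T\rangle\varphi)(G)$ is the mean of $\varphi(G')$ over all $G'\subseteq G$ with $G/G'\cong T$.
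\item For any torsion sheaf $T$, the number $(\widehat{\ch(T)}\varepsilon)(G)$ is the probability that a random map $G\to T$ is onto and has a trivial bundle as kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\mathbb Z^r$, let $\mathrm{Eis}(z^b)(G)$ be $q^{\sum(r-j)b_j}$ times the number of flags of subbundles of $G$ with $G_j/G_{j-1}\cong\cO(b_j)$. If $b$ is decreasing, this is a non-zero multiple of the indicator function of $\bigoplus\cO(b_j)$. So $\mathrm{Eis}$ maps the Laurent polynomials onto $\mathcal B$.

Flags in $G'$ and in $G$ correspond under saturation. By \eqref{satake}, summing over the $G'$ with quotient $T_\nu$ at a point of degree $e$ therefore corresponds to multiplying by $c_\nu$, formed with $q^e$ and $z_j^e$. For $e=1$ the $c_\nu$ span the symmetric polynomials, so their action descends to $\mathcal B$. This proves (1). Part (2) follows from \eqref{cauchy}, applied to one point of the support at a time.
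\end{proof}

By (2), $\widehat f\varepsilon$ is supported on nef bundles of degree $d$ for every $f\in\Lambda_d$.

\begin{lemma}\label{two}
Let $G$ be a nef bundle of rank $r$ and degree $d$ on $\mathbb P^1_k$.
\begin{enumerate}
\item If $f=h_d[X/(1-\kappa)]$, then $(\widehat f\varepsilon)(G)=1$.
\item Fix $r+1$ vectors that span the fibre of $G$ at a rational point. The probability that $r+1$ random sections with these values generate $G$ is $(\widehat{h_d}\varepsilon)(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis of the fibre at $\infty$ lifts to sections $v_1,\dots,v_r$ in $q^{rd}$ ways. These lifts correspond to the trivial subsheaves $G'$ of rank $r$ with $G/G'$ supported in $\mathbb A^1$. By Lemma \ref{hecke}(2), the proportion of them with $G/G'\cong T$ is $(\widehat{\ch(T)}\varepsilon)(G)/|\Aut T|$.

For (1), it remains to sum $\ch(T)/|\Aut T|$ over the $k[u]$-modules of dimension $d$. The coefficient of $X^\alpha$ in this sum is the number of matrices preserving a flag of type $\alpha$, divided by the number of invertible ones. This is $\prod_i\prod_{j=1}^{\alpha_i}(1-\kappa^j)^{-1}$, which is also the coefficient in $f$.

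For (2), put the point at $\infty$. After a constant change of the sections, the first $r$ are as above and the last is a random element of $H^0(G(-1))\cong G/G'$. It must generate $G/G'$. This is impossible unless $G/G'\cong k[u]/(g)$ for a monic $g$ of degree $d$, and then it has probability $q^{-d}|\Aut(G/G')|$. Finally $\sum_g\ch(k[u]/(g))=q^dh_d$, since chains of submodules are factorisations of $g$.
\end{proof}

\section{Reduction results}\label{redsec}

A \emph{weight} $\varphi$ on a model $S$ assigns to each exceptional curve $E$ a function $\varphi_E$ on rank $r$ bundles on $E$, supported on nef bundles of one degree $a_E$. Let $I$ be the integrally closed ideal with exponents $a_E$. We study the symmetric polynomial
$$
W_S(\varphi)=q^{\lambda(R/I)}s^{-\sigma(I)}\sum_M(q^{-r}s)^{\lambda(F/M)}\,\langle F/(M+xF)\rangle\prod_E\varphi_E(\cE|_E).
$$
Here $M\subseteq F$ runs over the integrally closed modules with $I(M)=I$, and $\cE=M\cO_S$. The sum is finite because $IF\subseteq M$. Since $M$ generates $\cE$, the module $F/(M+xF)$ is the restriction of $\cO_S^r/\cE$ to the strict transform of $x=0$.

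\begin{proposition}\label{recursion}
Let $\pi_0:S\to S_0$ be a morphism of models, with the exceptional curves of $S_0$ defined over $k$. Suppose that each point $\xi\in S_0$ blown up by $\pi_0$ lies on exactly one exceptional curve and not on the strict transform of $x=0$. Let $W_\xi$ be the polynomial $W$ for the induced model and weight over $\widehat\cO_\xi$, taking an equation of that curve as first coordinate. Then $W_S(\varphi)=W_{S_0}(\varphi')$, where
$$
\varphi'_E=\prod_{\xi\in E}W_\xi(z^{\deg\xi},s^{\deg\xi})\cdot\varphi_E .
$$
\end{proposition}

\begin{proof}
Given $\cE$, let $\cG=(\pi_{0*}\cE)^{**}\subseteq\cO_{S_0}^r$. Let $M_\xi\subseteq\cG_\xi$ be the completed stalks of $\pi_{0*}\cE$ and $\cG$. By Lemma \ref{dict} over $\widehat\cO_\xi$, the bundles $\cE$ that are nef on the curves contracted by $\pi_0$ correspond bijectively to the collections $(\cG,(M_\xi))$ in which each $M_\xi$ is integrally closed and $I(M_\xi)$ becomes invertible on $S$.

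The restriction of $\cE$ to the strict transform of a curve $E\subseteq S_0$ is the subsheaf of $\cG|_E$ given by the images of the $M_\xi$. So $\cG$ is nef if $\cE$ is. In that case $H^1(\pi_{0*}\cE)\subseteq H^1(\cE)=0$, and hence
$$
\lambda(F/M)=\lambda(F/H^0(\cG))+\sum_\xi\deg(\xi)\,\lambda(\cG_\xi/M_\xi).
$$
The numbers $\sigma(I)$ and $\lambda(R/I)$ are additive in the same way, by \eqref{HD}. The bundles $\cE$ and $\cG$ agree along the strict transform of $x=0$.

Now fix $\cG$ and sum over the $M_\xi$. Choices for which $\cE$ is not nef contribute zero. The group $GL(\cG_\xi)$ preserves the colength of $M_\xi$ and the weights on the curves over $\xi$. It is transitive on the submodules of $\cG_\xi|_E$ with a given quotient. So all those submodules occur with the same total weight, and Lemma \ref{hecke}(1) gives the result.
\end{proof}

From here to the end of Section \ref{evalsec}, $S$ is a monomial model. Near $E_i$, away from the other components of $xy=0$, there are coordinates $w,u^{\pm1}$ in which $E_i$ is $w=0$ and
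$$
x=w^{m_i}u^{m_i'},\qquad y=w^{n_i}u^{n_i'},\qquad m_in_i'-n_im_i'=1 .
$$
For each $i$, let $L_i$ be a free $k[[w]]$-module of rank $d_i\geq0$ with an automorphism $u$. The $R$-module $L=\bigoplus L_i$ is the module of sections of a coherent sheaf $\cL$ on $S$. This sheaf is pure of dimension one, its support is finite over $R$, and its restriction to $E_i$ is $T_i=L_i/wL_i$.

Put $V=L[1/x]$. A \emph{lattice} is a finitely generated $R$-submodule $N\subseteq V$ with $N[1/x]=V$. It is \emph{split} if it is a direct sum of $u$-stable $k[[w]]$-lattices in the spaces $L_i[1/w]$, or equivalently if it comes from a coherent subsheaf of $\cL[1/x]$. Each lattice $N$ contains a largest split lattice $N^\circ$. Let $I$ be the ideal with exponents $d_i$, and abbreviate $\delta(I),\sigma(I)$ to $\delta,\sigma$.

\begin{proposition}\label{lattices}
For the weight $\varphi_{E_i}=\widehat{\ch(T_i)}\varepsilon$,
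$$
W_S(\varphi)=q^{-\delta}\sum_{N^\circ=L}s^{\lambda(N/L)}\,\widehat{\ch(N/xN)}.
$$
\end{proposition}

\begin{proof}
Give $\Hom(F,V)=V^r$ the Haar measure in which $L^r$ has volume $1$. Let $\Sigma$ be the set of $\gamma\in V^r$ for which $N=\gamma(F)$ is a lattice with $N^\circ=L$. We integrate $(q^{-r}s)^{\lambda(N/L)}\langle N/xN\rangle$ over $\Sigma$ in two ways.

The maps onto a given $N$ have volume $q^{r\lambda(N/L)}$ times the probability that $r$ random elements generate $N/xN$. So the integral is the sum over $N$ in the statement.

For the second computation put $\cL'=\cL(-K)$. We claim that $\Sigma$ is the disjoint union, over the bundles $\cE$ of Lemma \ref{dict}, of the sets of surjections $\cE\to\cL'$ whose kernel is a trivial bundle.

Suppose that $N=\gamma(F)$ is a lattice. It has depth one, so $F_1=\ker\gamma$ is free of rank $r$. Thus $\pi^*N=\cO_S^r/F_1\cO_S$ is pure of dimension one and $\pi^!N=\pi^*N(K)$. For the sheaf $\cM$ of any split lattice, Grothendieck duality gives
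$$
\Hom_S(\cM,\pi^*N)=\Hom_R(H^0(\cM(K)),N),
$$
compatibly with restriction to the punctured spectrum. Hence $N^\circ=L$ iff $\cL'$ is the largest subsheaf of $\pi^*N$ whose support contains no exceptional curve.

In that case let $\cE\subseteq\cO_S^r$ be the inverse image of $\cL'$. It is locally free because $\pi^*N/\cL'$ has no subsheaf of dimension zero. It is globally generated because it is an extension of $\cL'$ by the trivial bundle $F_1\cO_S$. Conversely, suppose that $\gamma$ maps some $\cE$ onto $\cL'$ with a trivial bundle as kernel. That kernel is $F_1\cO_S$, since two free modules that agree on the punctured spectrum are equal. So $\cL'\subseteq\pi^*N$, and the quotient $\cO_S^r/\cE$ is pure and supported on the closed fibre. Hence $\cL'$ is the largest subsheaf described above and $\cE$ is its inverse image. This proves the claim.

For an effective exceptional divisor $Z'$, the length of $\cL/\cL(-Z')$ is the degree of $I\cO_S$ on $Z'$. This is $\sigma$ for $Z'=K$, and it is $e(I)$ for the divisor of $I$. The bundles in the claim have determinant $I\cO_S$. So $\Hom(\cE,\cL')$ has volume $q^{e(I)-r\sigma}$.

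Restriction maps $\Hom(\cE,\cL')$ onto $\bigoplus\Hom(\cE|_{E_i},T_i)$. Since $w$ is injective on $L_i$, restriction to $E_i$ commutes with taking the kernel of a surjection. By Nakayama's lemma and Lemma \ref{nef}, a map is onto with a trivial bundle as kernel iff all its restrictions are. By Lemma \ref{hecke}(2) this has probability $\prod\varphi_{E_i}(\cE|_{E_i})$.

Finally, for $M=H^0(\cE)$ we have $F/M\cong N/H^0(\cL')$, so $\lambda(F/M)=\lambda(N/L)+\sigma$. Also $F/(M+xF)\cong N/xN$, because the support of $\cL$ misses the strict transform of $x=0$. By \eqref{HD} the integral is $q^\delta W_S(\varphi)$.
\end{proof}

The left side of this identity involves $L$ only through the functions $\ch(T_i)$.

\begin{corollary}\label{Gamma}
There is a multilinear map $\Gamma:\Lambda_{d_1}\times\dots\times\Lambda_{d_c}\to\Lambda$ such that $W_S(\widehat{f_1}\varepsilon,\dots,\widehat{f_c}\varepsilon)=\widehat{\Gamma(f_1,\dots,f_c)}$ for every $r$. For every $L$ as above,
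$$
\Gamma(\ch T_1,\dots,\ch T_c)=q^{-\delta}\sum_{N^\circ=L}s^{\lambda(N/L)}\ch(N/xN).
$$
\end{corollary}

\begin{proof}
The functions $\ch(T)$, with $T$ supported at $u=1$, form a basis of $\Lambda$. Define $\Gamma$ on tuples of these by the second formula, with any choice of $L$. The first formula follows from Proposition \ref{lattices} by linearity. The second then follows for all $L$, since $f\mapsto\widehat f$ is injective in degrees at most $r$.
\end{proof}

\section{Evaluation results}\label{evalsec}

We compute $\Gamma$ by choosing $u$ at random. Indices with $d_i=0$ play no role and will be dropped. Let $\alpha^i$ be a partition of $d_i$ with $l_i$ parts. Choose a decreasing chain of $k[[w]]$-lattices $L_{i,j}$, for $j\in\mathbb Z$, with $L_{i,0}=L_i$ and $L_{i,j+l_i}=wL_{i,j}$, whose successive codimensions are the parts of $\alpha^i$. Let $\cP_i\subseteq GL_{d_i}(k[[w]])$ be its stabiliser.

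\begin{lemma}\label{burnside}
If $u$ is random in $\prod\cP_i$, then
\begin{equation}\label{mean}
q^\delta\,\Gamma\Big(h_{\alpha^1}\Big[\frac X{1-s}\Big],\dots,h_{\alpha^c}\Big[\frac X{1-s}\Big]\Big)=\mathbb E\sum_{N\supseteq L}s^{\lambda(N/L)}\ch(N/xN).
\end{equation}
\end{lemma}

\begin{proof}
Group the lattices $N$ according to $N^\circ\supseteq L$, and apply Corollary \ref{Gamma}. It remains to show that
$$
\mathbb E\sum_{L'}s^{\dim L'/L_i}\ch(L'/wL')=h_{\alpha^i}[X/(1-s)],
$$
where $L'\supseteq L_i$ runs over the $u$-stable $k[[w]]$-lattices. By Burnside's lemma, the coefficient of $s^\ell X^\beta$ on the left is the number of $\cP_i$-orbits of pairs consisting of a $k[[w]]$-lattice $L'\supseteq L_i$ with $\dim L'/L_i=\ell$ and a flag of type $\beta$ in $L'/wL'$. By the affine Bruhat decomposition, these orbits correspond to arrays of non-negative integers $(n_{jj't})$, with $t\geq0$, such that
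$$
\sum_{j',t}n_{jj't}=\alpha^i_j,\qquad\sum_{j,t}n_{jj't}=\beta_{j'},\qquad\sum_{j,j',t}t\,n_{jj't}=\ell.
$$
The same arrays are counted on the right.
\end{proof}

We next make $y$ a scalar and $x$ random. Put $\rho_i=n_id_i$ and $V_i'=k((y))^{\rho_i}$. Extend the standard basis of $V_i'$ to vectors $v_t$, for $t\in\mathbb Z$, by $v_{t+\rho_i}=yv_t$. Let $(L'_{i,j})$ be the chain of lattices of the form $\prod_{t\geq t_0}kv_t$ that has $L'_{i,0}=k[[y]]^{\rho_i}$ and the same successive codimensions as $(L_{i,j})$. Let $\cQ_i$ be its stabiliser. The map $\tau_i:v_t\mapsto v_{t+m_id_i}$ shifts the chain by $m_il_i$ steps and normalises $\cQ_i$.

Put $\rho=\sum\rho_i$, $V'=\bigoplus V_i'$, $\cQ_0=\prod\cQ_i$ and $\tau=\bigoplus\tau_i$. Give $L'_{i,j}$ the level $j/(n_il_i)+\epsilon_i$, where the $\epsilon_i>0$ are small and distinct. This merges the chains into one filtration of $V'$, whose stabiliser $\cQ\subseteq GL_\rho(k[[y]])$ is a parahoric subgroup. Different summands share no level, so there is an Iwahori factorisation $\cQ=U\cQ_0U^-$. Here $U$ and $U^-$ consist of the block lower and block upper unitriangular elements of $\cQ$. Since $\tau$ raises levels in $V'_i$ by $m_i/n_i$, the groups $\tau^jU\tau^{-j}$ and $\tau^{-j}U^-\tau^j$ decrease to $1$.

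\begin{lemma}\label{change}
The right side of \eqref{mean} is unchanged if we replace $L\subseteq V$ by $k[[y]]^\rho\subseteq V'$ and let $x$ be a random element of $\cQ\tau\cQ$.
\end{lemma}

\begin{proof}
We first treat $x$ random in $\tau\cQ_0$. Fix $i$ and omit it from the notation. For large $t$, consider $G=\bigoplus_jL_j/L_{j+t}$. It is a free graded module over $k[\iota]/(\iota^t)$, where $\iota$ is induced by the inclusions. The chain $(L'_j)$ gives an isomorphic module, which we identify with $G$.

In both settings $x$ and $y$ induce commuting automorphisms of $G$ of degrees $ml$ and $nl$. The conjugacy class of this pair, under automorphisms of degree zero, determines the $R$-modules $L/xL\subseteq y^{-\ell}L/xL$ when $t\geq(\ell n+m)l$. These modules, for all $i$, determine the coefficient of $s^\ell$ in the sum. So it is enough to show that the class has the same distribution in both settings.

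Any two automorphisms of $G$ of the same positive degree are conjugate, as one sees by translating a homogeneous basis of one period. The centralisers of $w$ and of $y$ are the finite images of $\cP_i$ and of $\cQ_i$. In the first setting $w$ is fixed and $u$ is uniform in its centraliser. So the pair $(w,u)$ falls in a given class with probability $1/|C|$, where $C$ is the centraliser of a pair in that class. In the second setting $y$ is fixed and $x$ is uniform among the automorphisms of degree $ml$ that commute with it. These form a coset of the centraliser of $y$, so the same rule holds for $(x,y)$. The pairs $(w,u)$ and $(x,y)$ determine each other by an invertible monomial substitution and have the same centraliser. Hence the distributions agree.

To pass from $\tau\cQ_0$ to $\cQ\tau\cQ$ we use a standard contraction argument (compare \cite{Css1977}). Each coefficient of the sum is a continuous function of $x$ that is invariant under conjugation by $\cQ$. Its mean over $\cQ\tau\cQ$ is thus its mean over $\tau\cQ$. Let
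$$
\cQ^{(j)}=\cQ\cap\tau^j\cQ\tau^{-j}=(\tau^jU\tau^{-j})\,\cQ_0U^-.
$$
Write a random element of this group as $gg'$, with $g\in\tau^jU\tau^{-j}$ and $g'\in\cQ_0U^-$. Then $\tau gg'$ is $\cQ$-conjugate to $\tau g'(\tau g\tau^{-1})$, which is a random element of $\tau\cQ^{(j+1)}$. In the limit we get the mean over $\tau\cQ_0U^-$. For $g\in\cQ_0$ and $g'\in U^-$, the element $\tau gg'$ is $\cQ$-conjugate to $\tau(\tau^{-1}g'\tau)g$. Iterating this removes $U^-$ as well.
\end{proof}

Let $\cV$ be the rational vector space whose basis is the set of $k[[y]]$-lattices in $V'$, graded by index relative to $k[[y]]^\rho$. Let $\cV_+$ be spanned by the lattices that contain $k[[y]]^\rho$, and $\cV_-$ by the others. Let $P_+$ be the projection onto $\cV_+$. For a compact group $H$, let $e_H$ denote averaging over $H$. Define $\jmath:\cV\to\mathbb Q[Y_1^{\pm1},\dots,Y_\rho^{\pm1}]$ by sending every lower unitriangular translate of $\bigoplus y^{-b_j}k[[y]]$ to $\prod(q^{j-\rho}Y_j)^{b_j}$.

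By an Iwahori subgroup we mean a conjugate, by a permutation matrix, of the group $\cI_0\subseteq GL_\rho(k[[y]])$ of matrices that are lower triangular modulo $y$. We recall the polynomial representation of the Iwahori-Hecke algebra \cite{HKP2010}. The map $\jmath$ is bijective on $\cV^{\cI_0}$. It turns the generators of the finite Hecke algebra into the operators
$$
\sT_j=q+\frac{q-Y_j/Y_{j+1}}{1-Y_j/Y_{j+1}}\,(\mathsf s_j-1),
$$
where $\mathsf s_j$ exchanges $Y_j$ and $Y_{j+1}$. Let $H_\nu$ send a lattice to the sum of its overlattices with quotient $T_\nu$. Then $\jmath$ turns $H_\nu$ into multiplication by $c_\nu(Y)$.

Put
$$
\Delta(Y)=\prod_{i<j}\frac{1-Y_i/Y_j}{1-\kappa Y_i/Y_j},\qquad
C(Y,Y')=\frac{\prod_{i<j}(1-\kappa sY_i/Y'_j)}{\prod_{i\leq j}(1-sY_i/Y'_j)},
$$
expanded in the ratios $Y_i/Y_j$ with $i<j$ and in $s$. The kernel $C$ is that of the non-symmetric Cauchy identity \cite{MmcNmi1998}, which is used for a similar purpose in \cite{BHMPS2023}.

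\begin{lemma}\label{trace}
For any Iwahori subgroup $\cI$, the map $\jmath$ identifies $\cV^\cI$ with the Laurent polynomials. If $B$ is an operator of degree zero on this space, acting on the variables $Y$, then
$$
\sum_\ell s^\ell\,\mathrm{tr}\big(P_+B\mid\cV^\cI_{+,\ell}\big)=\CT\big((BC)(Y,Y)\,\Delta(Y)\big).
$$
\end{lemma}

\begin{proof}
The map $e_{\cI_0}:\cV^\cI\to\cV^{\cI_0}$ is bijective because the $\sT_j$ are invertible. It preserves $\cV_\pm$. It also preserves $\jmath$, since on $\cV^\cI$ it is averaging over integral lower unitriangular matrices. So we may take $\cI=\cI_0$.

Write $C=\sum_{b\in\mathbb N^\rho}s^{|b|}Y^bg_b(Y')$, and put $\Pi f=\sum_bY^b\CT(g_bf\Delta)$. The formula is immediate once we know that $P_+=\Pi$.

The image of $\cV_+^\cI$ consists of polynomials. For a polynomial $f$, compute $\Pi f$ as the constant term in $Y'$ of $C(Y,Y')f(Y')\Delta(Y')$ at $s=1$. Negative powers of $Y'_1$ occur only in the factor $1/(1-Y_1/Y'_1)$. So taking the constant term in $Y'_1$ sets $Y'_1=Y_1$, after which the remaining factors of $C$ and $\Delta$ with $i=1$ cancel. By induction, $\Pi f=f$.

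Now consider the space of those $f$ with $\CT(gf\Delta)=0$ for all polynomials $g$ in the $Y_j^{-1}$. It is killed by $\Pi$, and it contains each $Y^b$ with $b_\rho<0$. The product of the factors of $\Delta$ other than the one indexed by $(j,j+1)$ is $\mathsf s_j$-invariant, so $\sT_j$ is self-adjoint for the form $\CT(gf\Delta)$. Since $\sT_j$ preserves polynomials in the inverse variables, our space is stable under $\sT_j$.

Under the $\sT_j$, the space $\cV_-^\cI$ is generated by the orbit sums of the lattices $\bigoplus y^{-b_j}k[[y]]$ with $b$ decreasing and $b_\rho<0$. Such a lattice is fixed by the integral upper triangular group, so $\jmath$ sends its orbit sum to a multiple of $Y^b$. Hence $\Pi$ kills $\cV_-^\cI$.
\end{proof}

Take a single pair $(m,n)$ and a partition $\alpha$ of $d$, so that $\rho=nd$. Regard $B=\tau e_\cQ$ as an operator on Laurent polynomials by means of $\cI_0\subseteq\cQ$. It has degree $-md$. It is linear over the symmetric Laurent polynomials, because it commutes with the $H_\nu$. Put
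$$
\Omega_\alpha=q^{-\delta}\,(BC)(Y,Y)\,\Delta(Y),\qquad\text{where }\ \delta=\tfrac12\big(mnd^2-(m+n-1)d\big).
$$
Define operators $\sO_{m,n}(f)$ on $\Lambda$, linear in $f$, by
$$
\sO_{m,n}\Big(h_\alpha\Big[\frac X{1-s}\Big]\Big)g=\CT\Big(\Omega_\alpha\,\Exp\Big[X\sum Y_j\Big]\,g\Big[X-\theta\sum Y_j^{-1}\Big]\Big),
$$
and let $\sO_{m,n}(1)$ be the identity.

\begin{proposition}\label{product}
$\Gamma(f_1,\dots,f_c)=\sO_{m_c,n_c}(f_c)\cdots\sO_{m_1,n_1}(f_1)\,1$.
\end{proposition}

\begin{proof}
We may take $f_i=h_{\alpha^i}[X/(1-s)]$. For a given $x$, the number of lattices $N\supseteq k[[y]]^\rho$ of index $\ell$ with $xN\subseteq N$ and $N/xN\cong T_\nu$ is the trace of $P_+H_\nu x$ on $\cV_{+,\ell}$. By Lemma \ref{change}, taking the mean replaces $x$ by $B=e_\cQ\tau e_\cQ$. The trace may then be computed on the invariants of the Iwahori subgroup $\cI\subseteq\cQ$ that is lower triangular modulo $y$ within each block. By Lemma \ref{trace} and \eqref{cauchy}, the right side of \eqref{mean} is
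\begin{equation}\label{ct}
\CT\Big((BC)(Y,Y)\,\Delta(Y)\,\Exp\Big[X\sum Y_j\Big]\Big).
\end{equation}

Since $U^-\subseteq\cI$ and $U^-\subseteq\tau\cQ\tau^{-1}$, we have $B=e_Ue_{\cQ_0}\tau e_Ue_{\cQ_0}$ on $\cV^\cI$. The map $\jmath$ factors through the passage from a lattice to its graded pieces in the $V_i'$. That passage is invariant under block lower unitriangular matrices and commutes with block diagonal ones. So $B$ becomes the tensor product of the operators $B_i=\tau_ie_{\cQ_i}$, except that the variables of block $i$ are rescaled by $q^{-\sum_{j>i}\rho_j}$. As $B_i$ has degree $-m_id_i$, we get
$$
B=q^{\sum_{i<j}m_in_jd_id_j}\,B_1\otimes\dots\otimes B_c .
$$
We also have $e(I)=\sum_{i,j}d_id_j\min(m_in_j,m_jn_i)$ and $\sigma=\sum d_i(m_i+n_i-1)$. By \eqref{HD}, the exponent of $q$ above is $\delta$ minus the sum of the numbers $\delta$ of the blocks.

The product of the factors of $C$ that involve two different blocks is symmetric in the variables $Y$ of each block, so it commutes with $B$. Thus $q^{-\delta}(BC)(Y,Y)\Delta(Y)$ is $\prod\Omega_{\alpha^i}$ times the product of $\zeta(Y_j/Y_{j'})$ over all $j<j'$ in different blocks, where
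$$
\zeta(z)=\frac{(1-z)(1-\kappa sz)}{(1-\kappa z)(1-sz)}=\Exp[-\theta z].
$$
These are exactly the factors produced by the substitutions $X\mapsto X-\theta\sum Y_j^{-1}$ when the operators $\sO$ are applied in turn. So \eqref{ct} gives the result.
\end{proof}

\begin{proposition}\label{identify}
$\sO_{m,n}(f)=f^{(m,n)}$ for all $f\in\Lambda_d$ and all coprime $m,n\geq1$.
\end{proposition}

\begin{proof}
First replace $(m,n)$ by $(m+n,n)$. This multiplies $\tau$ by $y$, which acts as $q^{\binom\rho2}/(Y_1\cdots Y_\rho)$, and it adds $\binom\rho2$ to $\delta$. So it divides $\Omega_\alpha$ by $Y_1\cdots Y_\rho$. Let $\Theta g=\Exp[X/\theta]\,g[X-1]$. Moving $\Theta$ across the constant term formula produces the factor $\prod(1-Y_j^{-1})$ on one side and $\prod(1-Y_j)$ on the other. Therefore
$$
\sO_{m,n}(f)\,\Theta=(-1)^{nd}\,\Theta\,\sO_{m+n,n}(f),
$$
and the operators $\sO$ obey the last rule of Definition \ref{ops}.

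Next we compute two operators. For $(m,n)=(1,1)$ and $d=1$ we have $\Omega_{(1)}=Y^{-1}/(1-s)$, so $\sO_{1,1}(p_1)=D_1$. For $(m,n)=(1,2)$ and $d=1$, the operator $B$ sends $1$ to $q/Y_1$ and $Y_2$ to $1$. So $B=Y_1^{-1}\sT_1$, and with $z=Y_1/Y_2$,
$$
(1-s)\Omega_{(1)}=\frac{q}{Y_1(1-sz)}\left(\frac{1-\kappa s}{1-s/z}-\frac{(1-\kappa)z(1-\kappa sz)}{(1-s)(1-\kappa z)}\right).
$$
Clearing denominators shows that this equals
$$
\frac{Y_2^{-1}-Y_1^{-1}}{\theta}\,\zeta(z)+\frac{Y_1^{-1}-Y_2^{-1}}{\theta}\cdot\frac{q+\kappa s+s^2-s(z+1+z^{-1})}{(1-sz)(1-s/z)} .
$$
The second term is antisymmetric in $Y_1,Y_2$, so it contributes nothing to the constant term. The first gives $\sO_{1,2}(p_1)=\theta^{-1}[D_1,D_0]$.

Let $\sN g=\sO_{1,1}(g)1$, which is $\Gamma(g)$ for a single blow-up. Apply Proposition \ref{recursion} with this blow-up as $S_0$, followed by a monomial model at the point with coordinates $x,y/x$. A curve with pair $(m,n)$ there has pair $(m,m+n)$ over $R$. By Corollary \ref{Gamma} and Proposition \ref{product},
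\begin{equation}\label{blow}
\sN\big(g\cdot\sO_{m_c,n_c}(f_c)\cdots\sO_{m_1,n_1}(f_1)1\big)=\sO_{1,1}(g)\,\sO_{m_c,m_c+n_c}(f_c)\cdots\sO_{m_1,m_1+n_1}(f_1)1 .
\end{equation}
In particular $\sO_{1,j}(f_1)1=\sN^jf_1$. If $\sN$ is invertible on $\Lambda_d$, every $v\in\Lambda_d$ has this form, with $j$ as large as we please. Taking $(m_1,n_1)=(1,j)$ in \eqref{blow} then gives
\begin{equation}\label{inter}
\sN(gv)=\sO_{1,1}(g)\,\sN v,\qquad \sN\,\sO_{m,n}(f)v=\sO_{m,m+n}(f)\,\sN v\qquad(v\in\Lambda_d).
\end{equation}

We show that $\sN=\nabla$ by induction on the degree, the case of degree zero being clear. Suppose that they agree on $\Lambda_d$. By \eqref{inter}, \eqref{nabla} and the two computations above, they agree on $p_1\Lambda_d+D_1\Lambda_d$. We claim that this subspace is all of $\Lambda_{d+1}$. Since $D_1p_1^{b-1}g\equiv(-\theta)^{b-1}D_bg$ modulo $p_1$, it contains $D_bg$ for all $b\geq1$ and $g\in\Lambda_{d+1-b}$. Now $D_bg-h_bg$ lies in the ideal generated by the $h_{b'}$ with $b'>b$. By descending induction on $b$, the subspace contains every $h_bg$, and the claim follows.

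So $\sN=\nabla$, and \eqref{inter} holds in every degree. It says that the operators $\sO$ obey the first two rules of Definition \ref{ops}.
\end{proof}

\section{Counting results}\label{countsec}

We can now prove the two formulae. Recall that $\Phi_I$ and $\Psi_I$ are given by Definition \ref{Phi}, with $\kappa=1/q$.

\begin{theorem}\label{modules}
Let $I$ be an integrally closed $\fkm$-primary ideal of $R=\mathbb F_q[[x,y]]$. Then
$$
\sum_M\frac{s^{\lambda(M^{**}/M)}}{|\Aut(M^{**}/M)|}\,(a)_{rk(M)}=q^{-\lambda(R/I)}s^{\sigma(I)}\,\Phi_I[1-a],
$$
where $M$ runs over the isomorphism classes of integrally closed modules without free direct summands such that $I(M)=I$. For each $r$, the substitution $a=q^{-r}$, $s=q^rt$ turns the right side into $\sum t^{\lambda(R^r/M)}$, summed over all integrally closed $M\subseteq R^r$ with ideal of maximal minors $I$.
\end{theorem}

\begin{proof}
Let $S$ be obtained by blowing up all base points of $I$, and let $a_E$ be the exponents of $I$. Give $E$ the weight $\widehat f\varepsilon$ with $f=h_{a_E}[X/(1-\kappa)]$, formed over the field of definition of $E$. We claim that $W_S(\varphi)=\widehat{\Phi_I}$. Apply Proposition \ref{recursion} to the model $S_0$ of Definition \ref{Phi}. By induction on the number of base points, $\varphi'_{E_i}=\widehat{g_i}\varepsilon$. The claim then follows from Corollary \ref{Gamma} and Propositions \ref{product} and \ref{identify}.

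Now put $z_j=q^{r-j}$. This sends each $\langle T\rangle$ to $1$ and $\widehat f$ to $f[1-q^{-r}]$. By Lemma \ref{two}(1), every module has weight $1$. This proves the second assertion.

Up to isomorphism, a torsion-free module $M$ without free summands determines and is determined by $Q=M^{**}/M$, and $\mu(Q)=rk(M)$. A submodule of $R^r$ with quotient $Q$ is the sum of $M$ and a free module. The number of such submodules is $q^{r\lambda(Q)}(q^{-r})_{\mu(Q)}/|\Aut Q|$. So the first assertion holds at $a=q^{-r}$ for every $r$. On both sides the coefficient of each power of $s$ is a polynomial in $a$, so it holds identically.
\end{proof}

The polynomials $(a)_j$ are linearly independent, so the theorem gives the contribution of each rank separately. If $I$ is simple, all the modules in the first sum are indecomposable.

\begin{theorem}\label{ideals}
Let $I$ be an integrally closed $\fkm$-primary ideal of $\mathbb F_q[[x,y]]$, and put $s=qt$. Then
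$$
\sum_{\overline J=I}t^{\lambda(I/J)}\,(a)_{\mu(J)-1}=q^{\delta(I)}\,\Psi_I[1-a].
$$
\end{theorem}

\begin{proof}
Let $N\subseteq F$ be generated by $r+1$ random elements and put $J=I(N)$. We integrate $(qs)^{\lambda(R/J)}$ over the event $\overline J=I$ in two ways. Let $\varpi=\prod_{i=2}^{r+1}(1-\kappa^i)$, which is the probability that $r+1$ random vectors span $k^r$.

First fix $J$, of colength $\ell$, and let $Q=\mathrm{Ext}^2(R/J,R)$. By the Hilbert-Burch theorem and duality, $I(N)=J$ iff $F/N\cong Q$. The module $Q$ has length $\ell$, has $\mu(J)-1$ generators, and has $q^\ell(1-\kappa)$ automorphisms. So there are $q^{(r-1)\ell}(q^{-r})_{\mu(J)-1}/(1-\kappa)$ submodules of $F$ with quotient $Q$. Each of them needs exactly $r+1$ generators, and therefore equals $N$ with probability $q^{-(r+1)\ell}(1-\kappa)\varpi$. Hence the integral is
$$
\varpi\sum_{\overline J=I}t^{\lambda(R/J)}(q^{-r})_{\mu(J)-1}.
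$$

Next fix an integrally closed $M$ with $I(M)=I$, and let $S$ and $\cE$ be as before. The $r+1$ elements lie in $M$ with probability $q^{-(r+1)\lambda(F/M)}$. Given this, Lemma \ref{dict} shows that $\overline N=M$ iff they generate $\cE$ along every exceptional curve.

Over $\overline k$ the exceptional curves form a tree, and the curve of the first blow-up is fixed by the Galois group. So we can list the curves of $S$, starting with that one, in such a way that each later curve meets the union $Z'$ of the earlier ones in a single point, rational over its own field of definition. For each such union, including the last, $H^0(\cO_{Z'})=k$. Hence $H^1(\cO_S(-Z'))=0$, and so $H^1(\cE(-Z'))=0$. Random elements of $M$ therefore restrict to random sections of $\cE|_{Z'}$. Condition on their values at a rational point of the first curve, and apply Lemma \ref{two}(2) to one curve after another. The elements generate $\cE$ with probability $\varpi\prod_E(\widehat{h_{a_E}}\varepsilon)(\cE|_E)$.

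When they do, $\lambda(R/J)=\lambda(F/N)=e(M)=\lambda(F/M)+\delta(I)$ by \eqref{KM}. The induction in the previous proof gives $W_S(\varphi)=\widehat{\Psi_I}$ for the weight $\varphi_E=\widehat{h_{a_E}}\varepsilon$. So the integral is also
$$
\varpi\,(qs)^{\delta(I)}q^{-\lambda(R/I)}s^{\sigma(I)}\Psi_I[1-q^{-r}]=\varpi\,q^{\delta(I)}t^{\lambda(R/I)}\Psi_I[1-q^{-r}].
$$
This proves the formula at $a=q^{-r}$ for every $r$, and hence for all $a$.
\end{proof}

By the \emph{weighted tree} of $I$ we mean its set of base points, with their proximity relations and the orders $o_\xi$. Let $\mathcal A_{r,\ell}$ be the set of integrally closed $M\subseteq R^r$ of colength $\ell$ with $I(M)=I$. Let $\mathcal J_\ell$ be the set of ideals $J$ with $\overline J=I$ and $\lambda(I/J)=\ell$.

\begin{corollary}
Let $k$ be finite or algebraically closed, and let $I\subseteq k[[x,y]]$ be an integrally closed $\fkm$-primary ideal whose base points are $k$-rational. Theorems \ref{modules} and \ref{ideals} yield polynomials $A_{r,\ell}(T)$ and $J_\ell(T)$ that depend only on the weighted tree of $I$ and have the following properties.
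\begin{enumerate}
\item If $k=\mathbb F_q$, then $|\mathcal A_{r,\ell}|=A_{r,\ell}(q)$ and $|\mathcal J_\ell|=J_\ell(q)$.
\item If $k$ is algebraically closed, then $\mathcal A_{r,\ell}$ and $\mathcal J_\ell$ are constructible subsets of Grassmannians. Each is non-empty iff its polynomial is non-zero, and its dimension is then the degree of that polynomial.
\item The sum $J(T,t)=\sum_\ell J_\ell(T)t^\ell$ satisfies $J(T,t)=(T^2t)^{\delta(I)}J(1/(Tt),t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $k=\mathbb F_q$. The data in Definition \ref{Phi} do not change when $k$ is extended. So each count over $\mathbb F_{q^n}$ is the value at $q^n$ of one rational function. A rational function that takes integer values at infinitely many integers is a polynomial. Over a large enough extension we can choose the axes, and the second axis at each later stage, to contain no base point other than their origin. The data then depend only on the weighted tree. This proves (1).

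Now let $k$ be algebraically closed. The modules and ideals in question contain $\fkm^jF$ or $\fkm^j$ for a fixed $j$. The two sets are defined by first-order conditions on the corresponding subspaces: for $\mathcal A_{r,\ell}$ by the determinantal criterion, and for $\mathcal J_\ell$ by requiring that $J$ generate $I\cO_S$ along the closed fibre. So they are constructible. Spread out the base points, the ideal and these sets over a finitely generated subring of $k$. After localising that ring, each closed fibre is the corresponding set for an ideal over a finite field with the same weighted tree, and it has the same dimension. Thus (2) follows from (1) and the Lang-Weil estimates.

For (3), note that every ingredient of $\Psi_I$ is symmetric in the parameters $\kappa=1/T$ and $s=Tt$. Exchanging them fixes $t$ and replaces $T$ by $1/(Tt)$.
\end{proof}

We end by working out three cases.

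\begin{example}
{\rm
Let $I=\fkm^2$. Then $\Phi_I=\nabla h_2[X/(1-\kappa)]$. Since $\nabla h_2=e_2+(\kappa+s)h_2$ and $\nabla e_2=-\kappa sh_2$, the sum in Theorem \ref{modules} is
$$
\frac{s^2(a)_2}{|GL_2(k)|}+\frac{s^3(a)_1}{q^2(q-1)} .
$$
The two terms are accounted for by $\fkm\oplus\fkm$ and $\fkm^2$, so there are no other modules.
}
\end{example}

\begin{example}
{\rm
Let $I=\overline{(x^4,y^3)}$, a simple ideal with $\lambda(R/I)=9$ and $\sigma(I)=6$. Here $(1-\kappa)\Phi_I=p_1^{(3,4)}1=\nabla h_3$, and the sum in Theorem \ref{modules} is
$$
\frac{s^6}{q^{11}(q-1)}\Big((a)_3+\big((q+q^2)s+q^2s^2\big)(a)_2+q^3s^3(a)_1\Big).
$$
So an indecomposable integrally closed module with ideal of minors $I$ has colength $7$ or $8$ in rank two, and both values occur. In rank three it has colength $6$, which means that it is extremal in the sense of \cite{HysKdy2023}.
}
\end{example}

\begin{example}
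{\rm
Let $I=\fkm^n$. Then $\Psi_I=\nabla h_n$, and $\Psi_I[1]$ is the Garsia-Haiman Catalan polynomial $C_n(\kappa,s)$. So the reductions of $\fkm^n$ are counted by
$$
\sum_{\overline J=\fkm^n}t^{\lambda(\fkm^n/J)}=q^{\binom n2}\,C_n(1/q,\,qt).
$$
For $n=3$ this is $1+(q^2+q^3)t+q^4t^2+q^6t^3$.
}
\end{example}

\end{document}
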